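\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\newcommand{\R}{\mathbb R}
\newcommand{\calH}{\mathcal H}
\newcommand{\calV}{\mathcal V}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\calE}{\mathcal E}
\newcommand{\scrD}{\mathscr D}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbG}{\mathbb G}
\newcommand{\pH}{p^{\mathcal H}}

\title[Sharp heat kernel comparison]{Sharp heat kernel comparison on
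sub-Riemannian manifolds obtained from Riemannian submersions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J35 (53C17, 58J65)}
\keywords{Sub-Riemannian geometry; heat kernel; Ricci curvature; diamagnetic
inequality; stochastic area}

\begin{document}

\begin{abstract}
We compare the heat kernel of the sub-Laplacian of a totally geodesic Riemannian
submersion with the heat kernel of its base, when the base has non-negative Ricci
curvature. The comparison is pointwise and holds for all times, and its constant
is attained by the Heisenberg group. For abelian bundles with parallel curvature,
the extremal space is the tangent Carnot group. These results follow from a sharp
diamagnetic inequality with rigidity for vector bundles of any rank, which needs
no upper bound on the curvature of the bundle. In particular, L\'evy's formula for
the stochastic area is extremal among K\"ahler manifolds of non-negative Ricci
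curvature.
\end{abstract}

\maketitle

\section{Introduction}
On a complete $n$-dimensional Riemannian manifold with $\Ric\geq0$, the
curvature-dimension inequality
\[
\tfrac12\Delta|\nabla f|^2-\langle\nabla f,\nabla\Delta f\rangle\geq\tfrac1n(\Delta f)^2
\]
gives heat kernel estimates whose constants are the Euclidean ones. For example,
if the asymptotic volume ratio $\nu$ is positive, then by \cite{LY,Li}
\begin{equation}\label{eq:Li}
p_t(x,y)\leq \nu^{-1}(4\pi t)^{-n/2}.
\end{equation}

Baudoin and Garofalo \cite{BG} found a substitute for the curvature-dimension
inequality on sub-Riemannian manifolds with transverse symmetries. Grong and
Thalmaier \cite{GT1,GT2} extended it to Riemannian foliations; see \cite{BY} for
a recent further extension. It yields Li--Yau and Harnack inequalities and
Gaussian bounds \cite{BG,BBG,GT2}. Two things are lost in comparison with the
Riemannian theory. First, the estimates are not sharp on the model spaces. On the
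Heisenberg group of rank $n$, the dimension in the Li--Yau inequality of \cite{BG}
is $n+6$, while the Hausdorff dimension is $n+2$. A similar loss occurs in the
on-diagonal bound of \cite[Proposition~5.1]{GT2}. Second, the curvature $\calR$ of
the horizontal bundle has to be bounded from above as well as from below, and its
divergence has to be controlled.

We prove a heat kernel bound that has neither defect. Let $\pi\colon M\to B$ be a
Riemannian submersion with totally geodesic fibers, where $B$ is complete, has
dimension $n$ and satisfies $\Ric\geq0$. Let $\pH_t$ be the heat kernel of the
sub-Laplacian of $M$, let $p_t$ be the heat kernel of $B$, and put
\[
\Lambda(s)=\Big(\frac{s}{\sinh s}\Big)^{n/2}.
\]
Suppose that the fiber $F$ is compact, with Laplace eigenvalues
$0=\mu_0<\mu_1\leq\cdots$, and that $\calR$ is of Yang--Mills type, with the upper
and lower bounds $\mathscr M_\calR$ and $m_\calR>0$ of \cite{GT2}. We show that
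for all $t>0$ and $x,y\in M$,
\begin{equation}\label{eq:introcompact}
\Big|\vol(F)\,\frac{\pH_t(x,y)}{p_t(\pi x,\pi y)}-1\Big|
\leq\sum_{k\geq1}\Lambda\big(ct\sqrt{\mu_k}\big),
\qquad c=\frac{2m_\calR^2}{n\mathscr M_\calR}.
\end{equation}
Equality holds on the diagonal of the Heisenberg group modulo a central lattice.
Theorem~\ref{th:compact} is more general. It asks only for a lower bound on the
pairing of $\calR$ with some bounded divergence-free form, and $\calR$ itself may
be unbounded. If instead $M$ is a principal $\R^m$-bundle with parallel curvature
and tangent Carnot group $\bbG$, then (Theorem~\ref{th:abelian})
\begin{equation}\label{eq:introgroup}
\frac{\pH_t(x,y)}{p_t(\pi x,\pi y)}\leq\frac{p^{\bbG}_t(o,o)}{p^{\R^n}_t(0,0)} .
\end{equation}
In the Sasakian case, equality at a single triple $(t,x,y)$ forces $M$ to be the
Heisenberg group. Together with \eqref{eq:Li}, this gives the exact sub-Riemannian
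counterpart of that estimate, $\pH_t(x,y)\leq\nu^{-1}p_t^\bbG(o,o)$.

Both results come from one Riemannian theorem. The heat kernel $K_t$ of a
connection Laplacian always satisfies the diamagnetic inequality
$|K_t|\leq p_t$, see \cite{HSU}. We show in Theorem~\ref{th:main} that if
$\Ric\geq0$ and the curvature of the connection is at least $b$, in the sense of
Section~\ref{sec:calibration}, then
\begin{equation}\label{eq:intromain}
|K_t(x,y)|\leq\Big(\frac{bt}{\sinh bt}\Big)^{n/2}p_t(x,y),
\end{equation}
and that equality can occur only if $B=\R^n$.

The closest earlier result is due to Loss and Thaller \cite[Theorem~1.3]{LT}, who
proved \eqref{eq:intromain} for line bundles over the Euclidean plane. Erd\H os
\cite{Er} showed that their Gaussian factor cannot be replaced by that of the
Mehler kernel. We know of no earlier version of \eqref{eq:intromain} on a curved
base. From \cite{LT} we take the idea of playing the phase of a section against
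its modulus (Lemma~\ref{lem:uncertainty}). The rest of their proof uses the
Euclidean logarithmic Sobolev inequality and linear exponential weights, and we
proceed differently.

In Section~\ref{sec:curves} we compare two actions for curves of probability
densities. One belongs to Brownian motion in a magnetic field and the other to
free Brownian motion. We deform the first into the second by running the heat
flow for a duration which depends on time. Smoothing a curve in this way goes back
to \cite{DS}. It was used with a dimension term in \cite{EKS}, and for the
Schr\"odinger problem in \cite{MTV}; see also \cite{GiT,CCG} for that problem
under Ricci bounds. The new point is the choice of the deformation. With it, the
derivative of the action is the Euclidean value plus the pairing of Bochner's
formula with an explicit $2\times2$ matrix, and this matrix turns out to be
positive definite.

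Section~\ref{sec:bounds} contains the heat kernel bounds. In
Section~\ref{sec:examples} we give examples, including the application to
stochastic areas, and discuss the hypotheses. The integrations by parts needed on
a non-compact base are justified in the Appendix.

\subsection{Notations and conventions}
Manifolds are connected and have no boundary. Throughout, $(B,g)$ is a complete
Riemannian manifold of dimension $n$ with $\Ric\geq0$. Heat semigroups are
normalized as $P_t=e^{t\Delta}$. Integrals without a specified measure are taken
with respect to the volume of $B$. The indices $i,j$ refer to a local orthonormal
frame. A Hermitian bundle is regarded as a real bundle, with the real part of its
inner product. The norm of a linear map is the operator norm, while
$|\nabla Y|$ and $|\nabla^2f|$ are Hilbert--Schmidt norms.

\section{Summary of the setting}

\subsection{Sub-Riemannian structures from submersions}\label{sec:submersion}
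Let $\pi\colon M\to B$ be a Riemannian submersion with $M$ complete and with
connected, totally geodesic fibers. Write $\calV=\ker\pi_*$ and
$\calH=\calV^\perp$. Let $A_1,\dots,A_n$ be the horizontal lift of a local
orthonormal frame. The sub-Laplacian $\Delta_\calH$ is the divergence of the
horizontal gradient. It is essentially self-adjoint on $C_c^\infty(M)$, and it has
a smooth heat kernel $\pH_t$ when $\calH$ is bracket-generating.

The flow of a horizontal lift maps fibers isometrically onto fibers \cite{He}.
Hence the components $\calR_{ij}=\pr_\calV[A_i,A_j]$ of the curvature of $\calH$
restrict to Killing fields on each fiber. We differentiate $\calV$-valued forms on
$\calH$ in horizontal directions, using the Levi-Civita connection of $B$ on
$\calH$ and $\mathring\nabla_AV=\pr_\calV[A,V]$ on $\calV$. We say that $\calH$ is
of \emph{Yang--Mills type} if $\sum_i(\mathring\nabla_i\calR)_{ij}=0$. In the
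notation of \cite{GT2}, this is the condition $\Ric_{\calH\calV}=0$, and our
assumption on $B$ is the condition $\Ric_\calH\geq0$. The constants
$\mathscr M_\calR$ and $m_\calR$ of that paper satisfy
\[
\sum_j|\calR(v,A_j)|^2\leq\mathscr M_\calR^2|v|^2,\qquad
\sum_{i<j}\alpha(\calR_{ij})^2\geq m_\calR^2|\alpha|^2,
\qquad v\in\calH,\ \alpha\in\calV^*.
\]

\subsection{The heat flow on the base}
We use three standard consequences of completeness and $\Ric\geq0$.
\begin{enumerate}[(H1)]
\item We have $P_\tau1=1$, and $p_\tau(x,\cdot)$ is bounded, locally uniformly in
$(\tau,x)$, see \cite{LY}.
\item Let $\vec P_\tau$ be the semigroup on vector fields generated by
$\tr\nabla^2-\Ric$. If $W$ is continuous with compact support, then
$|\vec P_\tau W|\leq P_\tau|W|$, and $\vec P_\tau W\to W$ pointwise as
$\tau\downarrow0$. Moreover, $\dv\vec P_\tau W=P_\tau\dv W$ if $\dv W\in L^2$, and
$\nabla P_\tau f=\vec P_\tau\nabla f$ for $f\in C^1_c(B)$. See \cite{St,Ba}.
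\item There are $\chi_k\in C_c^\infty(B)$ with $0\leq\chi_k\uparrow1$ and
$\|\nabla\chi_k\|_\infty+\|\Delta\chi_k\|_\infty\to0$, see \cite{CC,Gu}.
\end{enumerate}

\subsection{Calibrated bundles}\label{sec:calibration}
Let $E\to B$ be a vector bundle of finite rank with a metric and a metric
connection. Let $R$ be its curvature, and let $K_t(x,y)\colon E_y\to E_x$ be the
heat kernel of $\Delta^E=\tr\nabla^2$. A smooth $2$-form $\Omega$ with values in
the skew-symmetric endomorphisms of $E$ defines a \emph{symmetric} bilinear form
\[
\Omega(\xi,\xi')=\sum_{i,j}\langle\xi_i,\Omega_{ij}\xi'_j\rangle,
\qquad\xi,\xi'\in T^*B\otimes E.
\]
For $b>0$, we say that $E$ is \emph{$b$-calibrated} if there is such an $\Omega$
with
\begin{equation}\tag{\sf C}\label{C}
|\Omega(\xi,\xi)|\leq|\xi|^2,\qquad\sum_i(\nabla_i\Omega)_{ij}=0,\qquad
\sum_{i<j}\langle\Omega_{ij}v,R_{ij}v\rangle\geq\frac{nb}2|v|^2
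\end{equation}
for all $\xi\in T^*B\otimes E$ and $v\in E$. For instance, let $B$ be K\"ahler
with K\"ahler form $\omega$. A Hermitian line bundle with curvature
$-\sqrt{-1}\,\Theta$ is $b$-calibrated by $\Omega=-\sqrt{-1}\,\omega$ as soon as
$\langle\Theta,\omega\rangle:=\sum_{i<j}\Theta_{ij}\omega_{ij}\geq nb/2$.

Condition \eqref{C} enters only through the following lemma. We give $E\oplus\R$
the product connection.

\begin{lemma}\label{lem:uncertainty}
Let $E$ be $b$-calibrated, and let $D\subseteq B$ be a relatively compact domain
with smooth boundary. Let $S=(S',S'')$ be a smooth unit section of $E\oplus\R$
over $\bar D$, and let $f\in C^\infty(\bar D)$ vanish on $\partial D$. Then for
$0\leq\epsilon\leq1$,
\[
\int_D\big(f^2|\nabla S|^2+\epsilon^2|df|^2\big)\geq\epsilon\,\frac{nb}2\int_Df^2|S'|^2 .
\]
\end{lemma}

\begin{proof}
Extend $\Omega$ by zero to $E\oplus\R$. Write $\nabla(fS)=\xi+\zeta$ with
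$\xi=f\nabla S$ and $\zeta=df\otimes S$. Then $\xi\perp\zeta$ and
$\Omega(\zeta,\zeta)=0$. Therefore
\begin{align*}
\epsilon\,\Omega(\xi+\zeta,\xi+\zeta)
&=\tfrac{1+\epsilon}2\,\Omega(\xi+\epsilon\zeta,\xi+\epsilon\zeta)
-\tfrac{1-\epsilon}2\,\Omega(\xi-\epsilon\zeta,\xi-\epsilon\zeta)\\
&\leq|\xi|^2+\epsilon^2|\zeta|^2 .
\end{align*}
Since $\Omega$ is divergence-free, an integration by parts gives
\[
\int_D\Omega(\nabla(fS),\nabla(fS))
=\int_Df^2\sum_{i<j}\langle\Omega_{ij}S',R_{ij}S'\rangle
\geq\frac{nb}2\int_Df^2|S'|^2.\qedhere
\]
\end{proof}

\section{Results on curves of probability densities}\label{sec:curves}
We fix $T>0$ and $b>0$. In this section, subscripts $t$ and $r$ on the scalar
functions $\sigma,\vartheta,\theta,\kappa,\gamma,e,a,j$ denote partial
derivatives.

\subsection{The Euclidean model}
For $0\leq t\leq T$ and $r\geq0$, define
\[
\sigma(t,r)=\frac{\sinh rt\,\sinh r(T-t)}{r\sinh rT},\qquad
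\sigma(t,0)=\frac{t(T-t)}T .
\]
This is a smooth function. For a constant magnetic field of strength $r$ in
$\R^n$, the product of the moduli of the forward and backward kernels based at the
origin is proportional to $p_{\sigma(t,r)}(0,\cdot)$. We put
\[
\vartheta=-\sigma_r,\qquad\kappa=1-4r^2\sigma^2,\qquad
\gamma=\sigma\vartheta_t-\vartheta\sigma_t,\qquad
N=\begin{pmatrix}\vartheta&-\gamma\\-\gamma&\kappa\vartheta\end{pmatrix},
\]
and $z_0=\sigma^{-1}(-\sigma_t,1)\in\R^2$.

\begin{lemma}\label{lem:model}
Let $r>0$.
\begin{enumerate}[\rm(a)]
\item For $0<t<T$, we have $0<2r\sigma<1$ and $N$ is positive definite. The
quotient $\gamma/\vartheta$ extends smoothly to $t\in[0,T]$.
\item $Nz_0=(-\vartheta_t,\ \gamma_t-\frac12\kappa_r)$ and
$\langle Nz_0,z_0\rangle=2\vartheta_{tt}+8r\sigma-8r^2\vartheta$.
\item $\int_0^T\vartheta_{tt}\,dt=0$ and
$nr\int_0^T\sigma\,dt=-\partial_r\log\Lambda(rT)$.
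\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x_1=rt$, $x_2=r(T-t)$ and $c_i=\coth x_i>1$. Then
\[
1/\sigma=r(c_1+c_2),\qquad\partial_t\log\sigma=r(c_1-c_2).
\]
In particular $2r\sigma<1$. Let $h(x)=(x\coth x)'=\coth x-x/\sinh^2x$ and
$h_i=h(x_i)$. Differentiating the two identities in $r$, and using
$\gamma=-\sigma^2\partial_t\partial_r\log\sigma$, we get
\[
\vartheta=\sigma^2(h_1+h_2),\qquad\gamma=\sigma^2(h_2-h_1).
\]
For $x>0$ we have $\tanh(x/2)\leq h(x)\leq1$, because
\[
h(x)-\tanh\frac x2=\frac{\sinh x-x}{\sinh^2x},\qquad
1-h(x)=\frac{x-e^{-x}\sinh x}{\sinh^2x}.
\]
Thus $\vartheta>0$, and $\gamma/\vartheta=(h_2-h_1)/(h_1+h_2)$ is smooth on
$[0,T]$. By symmetry we may assume that $q=h_1/h_2\leq1$. Then
$q\geq\tanh(x_1/2)$, so
\[
q+q^{-1}+2\leq\tanh\frac{x_1}2+\coth\frac{x_1}2+2=2c_1+2<(c_1+1)^2<(c_1+c_2)^2 .
\]
It follows that
\[
\frac{\det N}{\vartheta^2}=\kappa-\frac{\gamma^2}{\vartheta^2}
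=\frac4{q+q^{-1}+2}-\frac4{(c_1+c_2)^2}>0 .
\]

(b) From $\sigma=(\cosh rT-\cosh r(T-2t))/(2r\sinh rT)$ one checks that
$\kappa=\sigma_t^2-2\sigma\sigma_{tt}$. Hence
\[
Nz_0=(-\vartheta_t,\ \sigma_t\vartheta_t-2\vartheta\sigma_{tt}),\qquad
\tfrac12\kappa_r=-\sigma_t\vartheta_t+\vartheta\sigma_{tt}+\sigma\vartheta_{tt}.
\]
Since $\gamma_t=\sigma\vartheta_{tt}-\vartheta\sigma_{tt}$, the first formula
follows. Furthermore,
\[
\langle Nz_0,z_0\rangle=\frac{2(\sigma_t\vartheta_t-\vartheta\sigma_{tt})}\sigma
=2\vartheta_{tt}-\frac{\kappa_r}\sigma ,
\]
and $\kappa_r=-8r\sigma^2+8r^2\sigma\vartheta$ by the definition of $\kappa$.

(c) For every $r$ we have $\sigma_t(0,r)=1$ and $\sigma_t(T,r)=-1$. So
$\vartheta_t$ vanishes at $t=0$ and $t=T$. Finally,
$2r\int_0^T\sigma\,dt=T\coth rT-1/r$.
\end{proof}

We write $\ell(t,r)>0$ for the smallest eigenvalue of $N$.

\subsection{Deformation by the heat flow}
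An \emph{admissible curve} is a pair $(\rho,J)$ of the following kind. The
function $\rho\in C^1_c([0,T]\times B)$ is non-negative, with $\int\rho_t=1$ for
all $t$. The time-dependent vector field $J$ is continuous, has compact support
and vanishes where $\rho=0$. Finally, $\partial_t\rho+\dv J=0$ weakly, and
\[
\int_0^T\!\!\int_{\{\rho_t>0\}}\frac{|J_t|^2+|\nabla\rho_t|^2}{\rho_t}\,dt<\infty .
\]
For $0\leq r\leq b$, put $\theta(t,r)=\sigma(t,r)-\sigma(t,b)\geq0$ and
\[
\rho^r_t=P_{\theta}\rho_t,\qquad J^r_t=\vec P_{\theta}J_t-\theta_t\nabla\rho^r_t .
\]
By (H2), $\partial_t\rho^r+\dv J^r=0$. We recover the original curve at $r=b$.
The endpoints $\rho^r_0=\rho_0$ and $\rho^r_T=\rho_T$ do not depend on $r$. Define
functions of $(t,r)$ by
\[
e=\frac2n\int\frac{|J^r_t|^2}{\rho^r_t},\qquad
a=\frac2n\int\frac{\langle J^r_t,\nabla\rho^r_t\rangle}{\rho^r_t},\qquad
j=\frac2n\int\frac{|\nabla\rho^r_t|^2}{\rho^r_t},
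\]
let $z=(a,j)$, and put
\[
H=\int\rho^r_t\Big|\nabla^2\log\rho^r_t+\frac g{2\sigma}\Big|^2 .
\]

The next lemma is proved in the Appendix. Part (a) is Bochner's formula with its
dimension term, in the spirit of \cite{BL,EKS}. Part (b) says that the mixed
partial derivatives of the entropy of $\rho^r_t$ agree.

\begin{lemma}\label{lem:evolution}
Let $(\rho,J)$ be admissible.
\begin{enumerate}[\rm(a)]
\item The functions $e,|a|,j$ are bounded, uniformly in $r$, by an integrable
function of $t$. For almost every $t$ they are absolutely continuous in
$r\in[0,b]$, and
\[
e_r=\vartheta X_{11}+2\vartheta_ta,\qquad a_r=\vartheta X_{12}+\vartheta_tj,\qquad
j_r=\vartheta X_{22}.
\]
Here $X(t,r)$ is a symmetric matrix, $\vartheta X$ is integrable on
$[0,T]\times[0,b]$, and almost everywhere
\[
X\geq zz^\top,\qquad X_{22}-\frac{2j}\sigma+\frac1{\sigma^2}\geq\frac4nH .
\]
\item For almost every $r$, we have $\int_0^T(k\,a_r+k'\vartheta j)\,dt=0$ for all
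$k\in C^1([0,T])$.
\end{enumerate}
\end{lemma}

\subsection{The comparison of actions}
For an admissible curve, define the action and the deficit by
\begin{align*}
\calE(r)&=\int_0^T\Big(\frac14\int\frac{|J^r_t-\nabla\rho^r_t|^2}{\rho^r_t}
+nr^2\sigma-r^2\sigma^2\int\frac{|\nabla\rho^r_t|^2}{\rho^r_t}\Big)dt,\\
\scrD&=\frac12\int_0^b\!\!\int_0^T\ell H\,dt\,dr\geq0 .
\end{align*}

\begin{proposition}\label{prop:action}
Every admissible curve satisfies
\begin{equation}\label{eq:action}
\calE(0)\leq\calE(b)+\log\Lambda(bT)-\scrD .
\end{equation}
Moreover, let $u_0$ be smooth, positive and constant outside a compact set, and
let $u_t=P_tu_0$. Then
\begin{equation}\label{eq:free}
\int\rho_0\log u_0-\int\rho_T\log u_T\leq\calE(0).
\end{equation}
\end{proposition}

\begin{proof}
We have $\calE(r)=\frac n8\int_0^T(e-2a+\kappa j+8r^2\sigma)\,dt$, which is
absolutely continuous by Lemma~\ref{lem:evolution}~(a). We apply
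Lemma~\ref{lem:evolution}~(b) with $k=1$ and with $k=\gamma/\vartheta$, and obtain
\[
\int_0^Ta_r\,dt=0,\qquad\int_0^T(\gamma X_{12}+\gamma_tj)\,dt=0 .
\]
Differentiate $\calE$ and subtract twice the last integral. For almost every $r$,
\[
\frac8n\calE'(r)=\int_0^T\big(\tr(NX)+2\vartheta_ta+(\kappa_r-2\gamma_t)j
+16r\sigma-8r^2\vartheta\big)dt .
\]
By Lemma~\ref{lem:model}~(b), the terms that are linear in $z$ add up to
$-2\langle Nz_0,z\rangle$. We complete the square with the matrix
\[
\tilde X=X-zz^\top+(z-z_0)(z-z_0)^\top\geq0
\]
and use the value of $\langle Nz_0,z_0\rangle$. This gives
\[
\frac8n\calE'(r)=\int_0^T\big(\tr(N\tilde X)-2\vartheta_{tt}+8r\sigma\big)dt .
\]
Now $\tr(N\tilde X)\geq\ell\tilde X_{22}$, and
$\tilde X_{22}=X_{22}-2j/\sigma+\sigma^{-2}\geq\frac4nH$. By
Lemma~\ref{lem:model}~(c),
\[
\calE'(r)\geq-\partial_r\log\Lambda(rT)+\frac12\int_0^T\ell H\,dt .
\]
Integration over $[0,b]$ proves \eqref{eq:action}.

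For \eqref{eq:free}, note that $\log u$ and $\nabla\log u$ are bounded by (H2),
and that $\rho^0_t$, $\nabla\rho^0_t$ and $J^0_t$ are bounded in $L^1$. So the
cut-offs of (H3) justify the computation
\begin{align*}
\frac d{dt}\int\rho^0_t\log u_t
&=\int\Big(\rho^0_t|\nabla\log u_t|^2+\langle J^0_t-\nabla\rho^0_t,\nabla\log u_t\rangle\Big)\\
&\geq-\frac14\int\frac{|J^0_t-\nabla\rho^0_t|^2}{\rho^0_t}.
\end{align*}
We integrate over $[0,T]$ and use that $\rho^0$ has the same endpoints as $\rho$.
\end{proof}

\section{Bounds on the heat kernel}\label{sec:bounds}

\subsection{The sharp diamagnetic inequality}

\begin{theorem}\label{th:main}
Let $B$ be a complete $n$-dimensional Riemannian manifold with $\Ric\geq0$, and
let $E\to B$ be $b$-calibrated. Then for all $T>0$ and $x,y\in B$,
\[
|K_T(x,y)|\leq\Big(\frac{bT}{\sinh bT}\Big)^{n/2}p_T(x,y).
\]
If equality holds for one triple $(T,x,y)$, then $B$ is isometric to $\R^n$.
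\end{theorem}

\begin{proof}
\emph{Step 1: a scalar equation.} Let $D$ be a relatively compact domain with
smooth boundary. If $B$ is compact, take $D=B$. Let $s_0$ be a smooth section of
$E$ with compact support in $D$. Let $s_t$ solve $\partial_ts=\Delta^Es$ in $D$
with Dirichlet conditions and initial value $s_0$. Let $h_D>0$ be the first
Dirichlet eigenfunction of $D$, with eigenvalue $\lambda_D$ and $\max h_D=1$. For
$\delta>0$, put
\[
\eta_t=\delta e^{-\lambda_Dt}h_D,\qquad w=(|s|^2+\eta^2)^{1/2},\qquad
S=\frac{(s,\eta)}w,\qquad V=|\nabla S|^2 .
\]
By Hopf's lemma, $h_D$ vanishes to exactly first order on $\partial D$. Hence
$s/h_D$, $w/h_D$, $S$ and $V$ are smooth on $[0,T]\times\bar D$, and $w/h_D$ is
positive there. The section $wS$ solves the heat equation in $E\oplus\R$. Pairing
this equation with $S$ gives
\[
\partial_tw=\Delta w-Vw .
\]

\emph{Step 2: an admissible curve.} Let $\varphi$ be a smooth probability density
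with compact support in $\{s_T\neq0\}\cap D$. Let $w^*$ solve the backward
Dirichlet problem
\[
-\partial_tw^*=\Delta w^*-Vw^*,\qquad w^*_T=\varphi/w_T .
\]
It is smooth on $[0,T]\times\bar D$, and $w_t^*/h_D$ is positive on $\bar D$ for
$t<T$. Define
\[
\rho=ww^*,\qquad J=w\nabla w^*-w^*\nabla w ,
\]
extended by zero outside $D$. Then $\rho$ is $C^1$, $J$ is continuous,
$\partial_t\rho+\dv J=0$ and $\rho_T=\varphi$. For $t<T$, integration by parts
gives
\begin{align*}
\frac d{dt}\int\rho\log w&=-\int\rho\big(|\nabla\log w|^2+V\big),\\
\frac d{dt}\int\rho\log w^*&=\int\rho\big(|\nabla\log w^*|^2+V\big).
\end{align*}
The functions $\rho\log w$ and $\rho\log w^*$ are continuous on
$[0,T]\times\bar D$, so both right sides are integrable in $t$. Since
$J-\nabla\rho=-2\rho\nabla\log w$ and $J+\nabla\rho=2\rho\nabla\log w^*$, the
curve $(\rho,J)$ is admissible. Moreover,
\begin{equation}\label{eq:wident}
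\int\rho_0\log w_0-\int\rho_T\log w_T
=\int_0^T\!\!\int\Big(\frac{|J-\nabla\rho|^2}{4\rho}+V\rho\Big)dt .
\end{equation}

\emph{Step 3: the potential term.} For $0<t<T$, apply
Lemma~\ref{lem:uncertainty} with $f=\sqrt{\rho_t}$ and $\epsilon=2b\sigma(t,b)$.
This is allowed by Lemma~\ref{lem:model}~(a). We have $|S'|^2=1-\eta^2/w^2$ and
$\rho\,\eta^2/w^2\leq\eta w^*$. Hence, with $\sigma=\sigma(t,b)$,
\[
\int V\rho\geq nb^2\sigma-b^2\sigma^2\int\frac{|\nabla\rho|^2}\rho
-\frac{nb}2\int\eta w^* .
\]
The last integral is non-decreasing in $t$, since its derivative is
$\int V\eta w^*$. It is therefore at most $\delta\int\varphi/|s_T|$. Inserting
this in \eqref{eq:wident}, we obtain
\[
\int\rho_0\log w_0-\int\rho_T\log w_T\geq\calE(b)-\frac{nbT\delta}2\int\frac\varphi{|s_T|}.
\]
Let $u_0=(|s_0|^2+\delta^2)^{1/2}\geq w_0$ and $u_t=P_tu_0$. We subtract the last
inequality from the sum of \eqref{eq:action} and \eqref{eq:free}, and use
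$w_T\geq|s_T|$. The result is
\begin{equation}\label{eq:key}
\int\varphi\log\frac{|s_T|}{u_T}+\scrD
\leq\log\Lambda(bT)+\frac{nbT\delta}2\int\frac\varphi{|s_T|}.
\end{equation}

\emph{Step 4: the inequality.} Let $v\in E_y$ be a unit vector with
$K_T(x,y)v\neq0$, and extend it to a unit section $\tilde v$ near $y$. Choose
smooth probability densities $\psi_k$ and $\varphi_k$ whose supports shrink to $y$
and to $x$, respectively. We use \eqref{eq:key} with $s_0=\psi_k\tilde v$,
$\varphi=\varphi_k$, $\delta=1/k$ and $D=D_k$.

As $D\uparrow B$, the Dirichlet solutions converge locally uniformly to
$e^{T\Delta^E}s_0$. So we can take $D_k$ so large that $|s_T|\to|K_T(x,y)v|$
uniformly on the support of $\varphi_k$. Since
$P_t\psi_k\leq u_t\leq P_t\psi_k+1/k$, also $u_T\to p_T(x,y)$ uniformly on that
support. Writing $\scrD_k$ for the deficit of the $k$-th curve, we get
\begin{equation}\label{eq:limit}
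\log\frac{|K_T(x,y)v|}{p_T(x,y)}+\limsup_{k\to\infty}\scrD_k\leq\log\Lambda(bT).
\end{equation}
This proves the inequality.

\emph{Step 5: the case of equality.} If equality holds, we can choose $v$ so that
\eqref{eq:limit} gives $\scrD_k\to0$. Since $\ell>0$, after passing to a
subsequence there is a point $(t,r)\in(0,T)\times(0,b)$ with $H_k(t,r)\to0$.

Because $V\geq0$, the maximum principle gives $w_t\leq u_t$ and
$w^*_t\leq CP_{T-t}\varphi_k$, with $C$ independent of large $k$. Thus the $k$-th
density $\rho_t$ is at most $Cu_tP_{T-t}\varphi_k$. The functions
$u_tP_{T-t}\varphi_k$ converge pointwise to $p_t(\cdot,y)p_{T-t}(\cdot,x)$. Their
integrals $\int\varphi_ku_T$ converge to $p_T(x,y)$, which is the integral of the
limit. So they converge in $L^1$, and the densities $\rho_t$ are tight. A
subsequence converges weakly to a probability measure $\rho_\infty$.

By (H1) and interior parabolic estimates, $\rho^r_t=P_\theta\rho_t$ then converges
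in $C^2_{\rm loc}$ to the positive function $\varrho=P_\theta\rho_\infty$. Since
$H_k(t,r)\to0$, we conclude that
\[
\nabla^2\log\varrho=-\frac g{2\sigma(t,r)} .
\]
A complete manifold carrying a function whose Hessian is a non-zero constant
multiple of the metric is Euclidean \cite{Ta}.
\end{proof}

\subsection{Fiber bundles with compact fibers}
We return to the setting of Section~\ref{sec:submersion}. Assume that the fiber
$F$ is compact, with eigenvalues $0=\mu_0<\mu_1\leq\cdots$ repeated according to
multiplicity. For $c>0$, we say that $\calH$ is \emph{$c$-calibrated} if there is
a $\calV$-valued $2$-form $\calS$ on $\calH$ whose components $\calS_{ij}$
restrict to Killing fields on each fiber, and which satisfies
\[
\sum_j|\calS(v,A_j)|^2\leq|v|^2,\qquad\sum_i(\mathring\nabla_i\calS)_{ij}=0,\qquad
\sum_{i<j}\alpha(\calS_{ij})\,\alpha(\calR_{ij})\geq\frac{nc}2|\alpha|^2
\]
for all $v\in\calH$ and $\alpha\in\calV^*$. The last condition shows that the
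$\calR_{ij}$ span $\calV$, so $\calH$ is bracket-generating. If $\calH$ is of
Yang--Mills type with $m_\calR>0$ and $\mathscr M_\calR<\infty$, we may take
$\calS=\calR/\mathscr M_\calR$ and $c=2m_\calR^2/(n\mathscr M_\calR)$. Hence the
next theorem contains \eqref{eq:introcompact}.

\begin{theorem}\label{th:compact}
If $\calH$ is $c$-calibrated, then for all $t>0$ and $x,y\in M$,
\[
\Big|\vol(F)\,\frac{\pH_t(x,y)}{p_t(\pi x,\pi y)}-1\Big|
\leq\sum_{k\geq1}\Lambda\big(ct\sqrt{\mu_k}\big).
\]
\end{theorem}

\begin{proof}
We decompose by the vertical Laplacian, as in \cite{BB}. For an eigenvalue $\mu$
of $F$, the $\mu$-eigenspaces of the fibers form a vector bundle $E^\mu\to B$ of
finite rank, with the $L^2$ inner product. Differentiation along horizontal lifts
is a metric connection on $E^\mu$, and its curvature is $R_{ij}f=\calR_{ij}f$. We
have $L^2(M)=\bigoplus_\mu L^2(B,E^\mu)$, and $\Delta_\calH$ acts on each summand
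as the connection Laplacian.

Let $\mu>0$ and put $\Omega_{ij}f=\mu^{-1/2}\calS_{ij}f$. Killing fields preserve
eigenspaces and are skew-symmetric on $L^2(F)$, so $\Omega$ takes values in the
skew-symmetric endomorphisms of $E^\mu$. It is divergence-free because $\calS$ is.
For $\xi=(\xi_1,\dots,\xi_n)$ with $\xi_i$ in a fiber of $E^\mu$, put
$v=\sum_i\xi_iA_i$. Let $d_F$ be the differential along the fiber. Then
\[
\sqrt\mu\,|\Omega(\xi,\xi)|=\Big|\int_F\sum_jd_F\xi_j\big(\calS(v,A_j)\big)\Big|
\leq\int_F|v|\Big(\sum_j|d_F\xi_j|^2\Big)^{1/2}\leq\sqrt\mu\,|\xi|^2 .
\]
Furthermore,
\[
\sum_{i<j}\langle\Omega_{ij}f,R_{ij}f\rangle
\geq\frac{nc}{2\sqrt\mu}\int_F|d_Ff|^2=\frac n2c\sqrt\mu\,|f|^2 .
\]
So $E^\mu$ is $c\sqrt\mu$-calibrated.

Let $\varepsilon^\mu_x\in E^\mu_{\pi x}$ represent evaluation at $x$. Its norm is
constant along horizontal curves, and hence on $M$ by Chow's theorem. Integrating
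over a fiber, we find
$|\varepsilon^\mu_x|^2=\operatorname{rank}E^\mu/\vol(F)$. Now
\[
\pH_t(x,y)=\sum_\mu\big\langle K^\mu_t(\pi x,\pi y)\varepsilon^\mu_y,\varepsilon^\mu_x\big\rangle ,
\]
where the series converges locally uniformly by Theorem~\ref{th:main} and Weyl's
law. The term with $\mu=0$ equals $p_t(\pi x,\pi y)/\vol(F)$. We estimate the
other terms by Theorem~\ref{th:main}.
\end{proof}

Let $m=\dim F$. By Weyl's law, the right side in Theorem~\ref{th:compact} has
order $t^{-m}$ as $t\downarrow0$. So the bound for $\pH_t(x,x)$ has order
$t^{-Q/2}$, where $Q=n+2m$ is the Hausdorff dimension of $M$. As $t\to\infty$, the
right side decays exponentially, and the theorem becomes a two-sided estimate
which is uniform in $x$ and $y$.

\subsection{Abelian fibers and the tangent group}
Let $\bbA=\R^m/\Gamma$, where $\Gamma$ is a discrete subgroup, possibly trivial.
Its dual group is
$\hat\bbA=\{\lambda\in(\R^m)^*:\lambda(\Gamma)\subseteq2\pi\mathbb Z\}$, and we
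write $d\lambda$ for the Plancherel measure. Let $\pi\colon M\to B$ be a principal
$\bbA$-bundle with a connection $\calH$ whose curvature is the $\R^m$-valued
$2$-form $\Theta$ on $B$. We write $\Theta_\lambda=\lambda\circ\Theta$, and we
identify $2$-forms with skew-symmetric endomorphisms.

If $\Theta$ is parallel, its value at a point defines the bracket of a step-two
group $\bbG=\R^n\times\R^m$. When $\calH$ is bracket-generating, $\bbG$ is the
tangent Carnot group of $M$. Put $M_0=\bbG/\Gamma$, let
$[\Theta_\lambda]=(-\Theta_\lambda^2)^{1/2}$, and define
\[
\Lambda_\lambda(t)=\det\Big(\frac{t[\Theta_\lambda]}{\sinh t[\Theta_\lambda]}\Big)^{1/2}.
\]
By Mehler's formula (see \cite{Ga}), the heat kernel of $M_0$ at the identity $o$
is
\begin{equation}\label{eq:model}
p^{M_0}_t(o,o)=(4\pi t)^{-n/2}\int_{\hat\bbA}\Lambda_\lambda(t)\,d\lambda .
\end{equation}

\begin{theorem}\label{th:abelian}
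\begin{enumerate}[\rm(a)]
\item Let $c>0$. Assume that for each $\lambda$ there is a co-closed $2$-form
$\omega_\lambda$ of operator norm at most $1$ with
$\langle\Theta_\lambda,\omega_\lambda\rangle\geq\frac n2c|\lambda|$. Then
\[
\pH_t(x,y)\leq p_t(\pi x,\pi y)\int_{\hat\bbA}\Lambda(ct|\lambda|)\,d\lambda .
\]
\item Assume that $\Theta$ is parallel and that $\calH$ is bracket-generating.
Then
\[
\pH_t(x,y)\leq(4\pi t)^{n/2}\,p^{M_0}_t(o,o)\;p_t(\pi x,\pi y).
\]
\item In \emph{(b)}, assume that $\Theta_\lambda$ is invertible for some
$\lambda$. Then equality holds at $(t,x,y)$ if and only if $B=\R^n$, $M$ is
isomorphic to $M_0$, and $x=y$.
\end{enumerate}
\end{theorem}

\begin{proof}
The functions on $M$ that transform by the character $\lambda$ are the sections of
a Hermitian line bundle $L^\lambda$ with curvature $-\sqrt{-1}\,\Theta_\lambda$.
On them, $\Delta_\calH$ acts as the connection Laplacian; compare \cite{Mo,KPPS}.
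Use the points of $M$ as unit frames of $L^\lambda$. Then the heat kernel
$K^\lambda_t(x,y)$ of $L^\lambda$ is the Fourier transform of
$\pH_t(x,\cdot)$ along the fiber through $y$, and it is continuous in $\lambda$.
The bounds below show that it is integrable in $\lambda$, locally uniformly in $x$
and $y$. Hence
\begin{equation}\label{eq:fourier}
\pH_t(x,y)=\int_{\hat\bbA}K^\lambda_t(x,y)\,d\lambda .
\end{equation}

(a) For $\lambda\neq0$, the bundle $L^\lambda$ is $c|\lambda|$-calibrated by
$-\sqrt{-1}\,\omega_\lambda$. Apply Theorem~\ref{th:main}.

(b) Fix $\lambda$. The eigenspaces of $[\Theta_\lambda]$ are parallel. By de
Rham's theorem, the universal cover of $B$ is a product $B_0\times\dots\times B_l$
of complete manifolds with $\Ric\geq0$. Here $\Theta_\lambda$ vanishes on $B_0$,
and for $k\geq1$ it equals $b_k>0$ times a K\"ahler form on $B_k$.

On a simply connected manifold, a line bundle with connection is determined by its
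curvature. So the lift of $L^\lambda$ is the exterior tensor product of line
bundles on the factors, and its heat kernel is the product of their heat kernels.
The bundle on $B_0$ is trivial, and the bundle on $B_k$ is $b_k$-calibrated for
$k\geq1$. We apply Theorem~\ref{th:main} on each of these factors and sum over the
deck transformations. This gives
\begin{equation}\label{eq:mode}
|K^\lambda_t(x,y)|\leq\Lambda_\lambda(t)\,p_t(\pi x,\pi y).
\end{equation}
Since $\calH$ is bracket-generating and $\Theta$ is parallel,
$\Theta_\lambda\neq0$ for $\lambda\neq0$. So $\Lambda_\lambda(t)$ decays
exponentially in $\lambda$. Now combine \eqref{eq:model}, \eqref{eq:fourier} and
\eqref{eq:mode}.

(c) Equality clearly holds on the diagonal of $M_0$. Conversely, equality in (b)
implies equality in \eqref{eq:mode} for all $\lambda\in\hat\bbA$. The non-zero
polynomial $\det\Theta_\lambda$ cannot vanish on all of $\hat\bbA$, so we may pick
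$\lambda\in\hat\bbA$ for which $B_0$ is a point. Equality must then hold on every
factor $B_k$, and for every term in the sum over deck transformations. By
Theorem~\ref{th:main}, the universal cover is $\R^n$.

On $\R^n$, Mehler's formula gives the modulus of the kernel at two points with
difference $v$ as
\[
(4\pi t)^{-n/2}\Lambda_\lambda(t)
\exp\big(-\tfrac14\big\langle[\Theta_\lambda]\coth(t[\Theta_\lambda])v,v\big\rangle\big).
\]
So equality requires $v=0$. This must hold for every pair of lifts of $\pi x$ and
$\pi y$. Hence $B$ is simply connected and $\pi x=\pi y$. Therefore $B=\R^n$ and
$\Theta$ is constant, so that $M\cong M_0$. Finally, if $y=x\cdot z$ with
$z\in\bbA$, then $K^\lambda_t(x,y)$ is a positive multiple of
$e^{\pm\sqrt{-1}\lambda(z)}$. Equality in \eqref{eq:fourier} forces $z=0$.
\end{proof}

For $\Gamma=0$, part (b) is \eqref{eq:introgroup}.

\begin{corollary}\label{cor:avr}
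In Theorem~\textup{\ref{th:abelian}~(b)}, let $\Gamma=0$ and $Q=n+2m$. Assume that
$B$ has asymptotic volume ratio $\nu>0$. Then
\[
\pH_t(x,y)\leq\nu^{-1}p^\bbG_1(o,o)\,t^{-Q/2},\qquad t>0,\quad x,y\in M .
\]
Consequently, there is a constant $C$ depending only on $\bbG$ such that
\[
\|f\|_{L^{2Q/(Q-2)}}\leq C\nu^{-1/Q}\|\nabla_\calH f\|_{L^2},\qquad f\in C_c^\infty(M).
\]
\end{corollary}

\begin{proof}
Insert \eqref{eq:Li} in Theorem~\ref{th:abelian}~(b). The Sobolev inequality
follows from the heat kernel bound by Varopoulos' theorem \cite{Va}.
\end{proof}

\section{Examples and comments}\label{sec:examples}

\subsection{Sasakian manifolds and stochastic areas}

\begin{example}[Sasakian manifolds]
Let $B$ be K\"ahler, let $m=1$, and let $\Theta$ be the K\"ahler form $\omega$.
Then $M$ is a regular Sasakian manifold with non-negative Tanaka--Webster Ricci
curvature, and $\bbG$ is the Heisenberg group. If the fibers are lines, we get
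\[
\pH_t(x,y)\leq\frac{C_n}t\,p_t(\pi x,\pi y),\qquad
C_n=\frac1{2\pi}\int_\R\Big(\frac s{\sinh s}\Big)^{n/2}ds ,
\]
with $C_2=\pi/4$. If the fibers are circles, then $c=1$, and the upper bounds in
Theorems~\ref{th:compact} and~\ref{th:abelian} coincide. So
Theorem~\ref{th:compact} is sharp as well.

By Theorem~\ref{th:abelian}~(a), the same inequalities hold for \emph{every}
connection with $\langle\Theta,\omega\rangle\geq n/2$. Such a curvature form may
be unbounded or have unbounded divergence. These connections lie outside the
assumptions of \cite{BG,GT2}.
\end{example}

\begin{example}[L\'evy's area]
Let $B$ be K\"ahler, and let $\alpha$ be a $1$-form with
$\langle d\alpha,\omega\rangle\geq n/2$. Let $(X_s)$ be the diffusion generated by
$\Delta$, and let $\mathcal A_t=\int_0^t\alpha(\circ\,dX_s)$. By the
Feynman--Kac--It\^o formula and Theorem~\ref{th:main},
\[
\Big|\mathbb E\big[e^{\sqrt{-1}\lambda\mathcal A_t}\,\big|\,X_0=x,\ X_t=y\big]\Big|
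\leq\Big(\frac{\lambda t}{\sinh\lambda t}\Big)^{n/2},\qquad\lambda\in\R .
\]
The right side is L\'evy's formula \cite{Le} for the area of a Brownian loop in
$\mathbb C^{n/2}$. Thus the area of any Brownian bridge on $B$ has a density
bounded by $C_n/t$, which is the maximum of the Euclidean density. This density
extends holomorphically to the strip $|\operatorname{Im}z|<nt/2$.
\end{example}

\subsection{Non-abelian holonomy}

\begin{example}[Frame bundles]
Let $B$ be a compact oriented Einstein manifold with $\Ric\geq0$ and invertible
curvature operator. Let $M$ be its oriented orthonormal frame bundle, with a
bi-invariant metric on the fibers. By the second Bianchi identity, the Levi-Civita
connection is of Yang--Mills type. The invertibility means that $m_\calR>0$. The
quotient in \eqref{eq:introcompact} is the density, with respect to normalized
Haar measure, of the parallel transport along a Brownian bridge. So this transport
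equidistributes exponentially fast in the supremum norm, uniformly in the
endpoints of the bridge.
\end{example}

\subsection{Sharpness and scope}

\begin{remark}
The constant in Theorem~\ref{th:abelian}~(b) cannot be lowered on any single
manifold to which the theorem applies. Indeed,
$t^{Q/2}\pH_t(x,x)\to p^\bbG_1(o,o)$ as $t\downarrow0$, see \cite{CHT}. So the
quotient of the two sides tends to $1$ on the diagonal.
\end{remark}

\begin{remark}
Theorem~\ref{th:main} fails without the curvature assumption on $B$. On the
hyperbolic plane with a constant field $b>1/2$, the number $b$ is an
$L^2$-eigenvalue of $-\Delta^E$. So $K_t(x,x)$ is bounded below by a positive
multiple of $e^{-bt}$. On the other hand,
$\Lambda(bt)p_t(x,x)=O(te^{-bt-t/4})$ as $t\to\infty$.
\end{remark}

\begin{remark}
Our results concern step two, like the heat kernel bounds of
\cite[Section~5.1]{GT2}. They do not cover everything treated there. We need a
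smooth leaf space, and we do not allow positive Ricci curvature to compensate for
the lack of a divergence-free calibration. Also, our bounds do not record the
Gaussian decay of $\pH_t$ along the fibers.
\end{remark}

\appendix
\section{Proof of Lemma~\ref{lem:evolution}}

\subsection{Bochner's formula along the heat flow}
Fix $t$ such that $I(t)=\int(|J_t|^2+|\nabla\rho_t|^2)/\rho_t$ is finite. For
$\tau\geq0$, write $\varrho_\tau=P_\tau\rho_t$. For $c=(c_1,c_2)\in\R^2$, put
\[
W_\tau=\vec P_\tau(c_1J_t+c_2\nabla\rho_t)=c_1\vec P_\tau J_t+c_2\nabla\varrho_\tau,
\qquad Y_\tau=W_\tau/\varrho_\tau .
\]
Define a symmetric matrix $\mathsf M(\tau)$ by
$c^\top\mathsf M(\tau)c=\frac2n\int|W_\tau|^2/\varrho_\tau$. By (H2) and the
Cauchy--Schwarz inequality,
\[
|W_\tau|^2/\varrho_\tau\leq P_\tau\big(|W_0|^2/\varrho_0\big).
\]
Hence $0\leq\mathsf M(\tau)\leq\mathsf M(0)$. By Fatou's lemma,
$\mathsf M(\tau)\to\mathsf M(0)$ as $\tau\downarrow0$.

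For $\tau>0$, the equations for $\varrho$ and $W$ give
\[
\partial_\tau Y=\tr\nabla^2Y+2\nabla_{\nabla\log\varrho}Y-\Ric Y ,
\]
and therefore
\[
(\partial_\tau-\Delta)\big(\varrho|Y|^2\big)=-2\varrho\big(|\nabla Y|^2+\Ric(Y,Y)\big).
\]
Multiply by $\chi_k$ and integrate in space and in $\tau$. The term containing
$\Delta\chi_k$ tends to zero, and the right side converges monotonically. We
obtain $\mathsf M(\tau)=\mathsf M(0)-\int_0^\tau\mathsf X$, where
\[
c^\top\mathsf Xc=\frac4n\int\varrho\big(|\nabla Y|^2+\Ric(Y,Y)\big),\qquad
\int_0^\infty\tr\mathsf X\,d\tau\leq\frac2nI(t).
\]

For almost every $\tau$, the quantities $\varrho\dv Y$,
$\langle Y,\nabla\varrho\rangle$ and $\varrho Y$ are all integrable. Using
$\chi_k$ again, we find
$\int\varrho\dv Y=-\int\langle Y,\nabla\varrho\rangle$. Let
$\mathsf z=(\mathsf M_{12},\mathsf M_{22})$. Since
$|\nabla Y|^2\geq(\dv Y)^2/n$ and $\int\varrho=1$,
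\[
c^\top\mathsf Xc\geq\Big(\frac2n\int\varrho\dv Y\Big)^2=\langle c,\mathsf z\rangle^2 .
\]
For $c=(0,1)$ we have $Y=\nabla\log\varrho$ and
$\int\varrho\,\Delta\log\varrho=-\frac n2\mathsf M_{22}$. Expanding the square, we
get for any number $\sigma>0$
\[
\frac4n\int\varrho\Big|\nabla^2\log\varrho+\frac g{2\sigma}\Big|^2
\leq\mathsf X_{22}-\frac{2\mathsf M_{22}}\sigma+\frac1{\sigma^2}.
\]

Now let $\tau=\theta(t,r)$ and
$U=\big(\begin{smallmatrix}1&-\theta_t\\0&1\end{smallmatrix}\big)$. Then
\[
\begin{pmatrix}e&a\\a&j\end{pmatrix}=U\,\mathsf M(\theta)\,U^\top,\qquad z=U\mathsf z .
\]
Put $X=U\mathsf X(\theta)U^\top$, so that $X\geq zz^\top$ and
$X_{22}=\mathsf X_{22}$. The function $\theta$ is smooth and decreasing in $r$,
with $\theta_r=-\vartheta$ and $\theta_{tr}=-\vartheta_t$. The chain rule gives
the three formulas in (a). Since $U$ is bounded, $e$, $|a|$, $j$ and
$\int_0^b\vartheta\tr X\,dr$ are at most a constant times $I(t)$, which is
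integrable. This proves (a).

\subsection{Mixed derivatives of the entropy}
For $\epsilon>0$, let $\Phi_\epsilon(y)=\int_0^y\log(1+y'/\epsilon)\,dy'$ and
\[
\mathsf S_\epsilon(t,r)=\frac2n\int\Phi_\epsilon(\rho^r_t).
\]
The densities $\rho^r_t$ are uniformly bounded, and they depend continuously on
$(t,r)$ in $L^1$. So $\mathsf S_\epsilon$ is finite and continuous. For $0<t<T$
and $r<b$, we have
\[
\partial_t\rho^r=-\dv J^r,\qquad\partial_r\rho^r=-\vartheta\Delta\rho^r .
\]
Test these equations with $\chi_k\Phi_\epsilon'(\rho^r)$. The terms containing
$\nabla\chi_k$ tend to zero, because $\Phi'_\epsilon(\rho^r)$ is bounded and
$J^r_t$ and $\nabla\rho^r_t$ are bounded in $L^1$. We conclude that
$\mathsf S_\epsilon$ is absolutely continuous in each variable, with
\[
\partial_t\mathsf S_\epsilon=a^\epsilon,\qquad
\partial_r\mathsf S_\epsilon=\vartheta j^\epsilon .
\]
Here $a^\epsilon$ and $j^\epsilon$ are defined like $a$ and $j$, with
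$\rho^r_t+\epsilon$ in the denominators.

The values $\mathsf S_\epsilon(0,r)$ and $\mathsf S_\epsilon(T,r)$ do not depend
on $r$. Hence, for $k\in C^1([0,T])$ and $0<r_1<r_2<b$, an integration by parts in
$t$ gives
\[
\int_0^Tk(t)\big(a^\epsilon(t,r_2)-a^\epsilon(t,r_1)\big)dt
=-\int_{r_1}^{r_2}\!\!\int_0^Tk'\vartheta j^\epsilon\,dt\,dr .
\]
By dominated convergence, the same identity holds with $a$ and $j$. By (a), its
left side then equals $\int_{r_1}^{r_2}\int_0^Tk\,a_r\,dt\,dr$. This proves the
identity in (b) for each fixed $k$ and almost every $r$. Since $C^1([0,T])$ is
separable, the exceptional set can be chosen independently of $k$. \qed

\begin{thebibliography}{99}

\bibitem{Ba} D.~Bakry, \'Etude des transformations de Riesz dans les vari\'et\'es
riemanniennes \`a courbure de Ricci minor\'ee, \emph{S\'eminaire de
Probabilit\'es XXI}, Lecture Notes in Math. 1247 (1987), 137--172.

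\bibitem{BL} D.~Bakry and M.~Ledoux, A logarithmic Sobolev form of the Li--Yau
parabolic inequality, \emph{Rev. Mat. Iberoam.} 22 (2006), 683--702.

\bibitem{BBG} F.~Baudoin, M.~Bonnefont and N.~Garofalo, A sub-Riemannian
curvature-dimension inequality, volume doubling property and the Poincar\'e
inequality, \emph{Math. Ann.} 358 (2014), 833--860.

\bibitem{BG} F.~Baudoin and N.~Garofalo, Curvature-dimension inequalities and
Ricci lower bounds for sub-Riemannian manifolds with transverse symmetries,
\emph{J. Eur. Math. Soc.} 19 (2017), 151--219.

\bibitem{BY} F.~Baudoin and G.~Yang, Sub-Laplacian generalized curvature dimension
inequalities on Riemannian foliations, arXiv:2601.02035.

\bibitem{BB} L.~B\'erard-Bergery and J.-P.~Bourguignon, Laplacians and Riemannian
submersions with totally geodesic fibres, \emph{Illinois J. Math.} 26 (1982),
181--200.

\bibitem{CC} J.~Cheeger and T.~H.~Colding, Lower bounds on Ricci curvature and the
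almost rigidity of warped products, \emph{Ann. of Math.} 144 (1996), 189--237.

\bibitem{CCG} G.~Clerc, G.~Conforti and I.~Gentil, Long-time behaviour of entropic
interpolations, arXiv:2007.07594.

\bibitem{CHT} Y.~Colin de Verdi\`ere, L.~Hillairet and E.~Tr\'elat, Small-time
asymptotics of hypoelliptic heat kernels near the diagonal, nilpotentization and
related results, \emph{Ann. H. Lebesgue} 4 (2021), 897--971.

\bibitem{DS} S.~Daneri and G.~Savar\'e, Eulerian calculus for the displacement
convexity in the Wasserstein distance, \emph{SIAM J. Math. Anal.} 40 (2008),
1104--1122.

\bibitem{EKS} M.~Erbar, K.~Kuwada and K.-T.~Sturm, On the equivalence of the
entropic curvature-dimension condition and Bochner's inequality on metric measure
spaces, \emph{Invent. Math.} 201 (2015), 993--1071.

\bibitem{Er} L.~Erd\H os, Dia- and paramagnetism for nonhomogeneous magnetic
fields, \emph{J. Math. Phys.} 38 (1997), 1289--1317.

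\bibitem{Ga} B.~Gaveau, Principe de moindre action, propagation de la chaleur et
estim\'ees sous elliptiques sur certains groupes nilpotents, \emph{Acta Math.} 139
(1977), 95--153.

\bibitem{GiT} N.~Gigli and L.~Tamanini, Benamou--Brenier and duality formulas for
the entropic cost on $RCD^*(K,N)$ spaces, arXiv:1805.06325.

\bibitem{GT1} E.~Grong and A.~Thalmaier, Curvature-dimension inequalities on
sub-Riemannian manifolds obtained from Riemannian foliations, Part~I,
\emph{Math. Z.} 282 (2016), 99--130.

\bibitem{GT2} E.~Grong and A.~Thalmaier, Curvature-dimension inequalities on
sub-Riemannian manifolds obtained from Riemannian foliations, Part~II,
\emph{Math. Z.} 282 (2016), 131--164.

\bibitem{Gu} B.~G\"uneysu, Sequences of Laplacian cut-off functions,
\emph{J. Geom. Anal.} 26 (2016), 171--184.

\bibitem{He} R.~Hermann, A sufficient condition that a mapping of Riemannian
manifolds be a fibre bundle, \emph{Proc. Amer. Math. Soc.} 11 (1960), 236--242.

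\bibitem{HSU} H.~Hess, R.~Schrader and D.~A.~Uhlenbrock, Kato's inequality and the
spectral distribution of Laplacians on compact Riemannian manifolds,
\emph{J. Differential Geom.} 15 (1980), 27--37.

\bibitem{KPPS} M.~Kluitenberg, R.~Petrides, D.~Prandi and M.~Seri, Spectral
aspects of magnetic fields via sub-Riemannian geometry, arXiv:2612.26718.

\bibitem{Le} P.~L\'evy, Wiener's random function, and other Laplacian random
functions, \emph{Proc. Second Berkeley Symp.} (1951), 171--187.

\bibitem{Li} P.~Li, Large time behavior of the heat equation on complete manifolds
with non-negative Ricci curvature, \emph{Ann. of Math.} 124 (1986), 1--21.

\bibitem{LY} P.~Li and S.-T.~Yau, On the parabolic kernel of the Schr\"odinger
operator, \emph{Acta Math.} 156 (1986), 153--201.

\bibitem{LT} M.~Loss and B.~Thaller, Optimal heat kernel estimates for
Schr\"odinger operators with magnetic fields in two dimensions,
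\emph{Comm. Math. Phys.} 186 (1997), 95--107.

\bibitem{MTV} L.~Monsaingeon, L.~Tamanini and D.~Vorotnikov, The dynamical
Schr\"odinger problem in abstract metric spaces, arXiv:2012.12005.

\bibitem{Mo} R.~Montgomery, Hearing the zero locus of a magnetic field,
\emph{Comm. Math. Phys.} 168 (1995), 651--675.

\bibitem{St} R.~S.~Strichartz, Analysis of the Laplacian on the complete
Riemannian manifold, \emph{J. Funct. Anal.} 52 (1983), 48--79.

\bibitem{Ta} Y.~Tashiro, Complete Riemannian manifolds and some vector fields,
\emph{Trans. Amer. Math. Soc.} 117 (1965), 251--275.

\bibitem{Va} N.~Th.~Varopoulos, Hardy--Littlewood theory for semigroups,
\emph{J. Funct. Anal.} 63 (1985), 240--260.

\end{thebibliography}

\end{document}
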